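\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\HHL}{\mathbf{H}}
\newcommand{\Cox}{\mathrm{Cox}}
\newcommand{\wh}{\widehat}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\supp}{supp}
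\DeclareMathOperator{\Cone}{Cone}

\title[Cox windows for arrangeable GIT problems]{A short proof of the window comparison for arrangeable GIT problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Favero--Sapronov--Stevanovich that the walls of an arrangeable toric GIT problem define HKKN stratifications whose grade restriction windows equal the Cox window. We check the grade restriction rule on the Fourier--Mukai kernel itself. Its unwanted weight spaces break up into relative chain complexes of polyhedra, and each of these is shown to be exact by sliding the polyhedron along one vector. The argument gives a sufficient condition for window equality which also applies to some problems that are not arrangeable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The grade restriction rule was found by Herbst--Hori--Page \cite{HHP} in their study of gauged linear sigma models. Segal \cite{Segal} turned it into a method for comparing derived categories of GIT quotients, and Halpern-Leistner \cite{HL} and Ballard--Favero--Katzarkov \cite{BFK} developed the general theory. One stratifies the unstable locus by the contracting loci of one-parameter subgroups $\bl=\lambda_1,\dots,\lambda_t$, and keeps the equivariant complexes whose weights on the fixed loci lie in prescribed intervals. These complexes form a \emph{window} $W_{\bl}$, a subcategory which restriction identifies with the derived category of the quotient.

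Toric quotients carry a second window, which requires no stratification. The Hanlon--Hicks--Lazarev (HHL) resolution of the diagonal \cite{HHL} is defined over the Cox ring, so it serves as a kernel for lifting complexes from the quotient to affine space. For a chamber $\Gamma$ of the secondary fan, the image of this functor is the \emph{Cox window} $W^{\Cox}_\Gamma$ of \cite{Cox}. The authors of \cite{Cox} asked whether it is a grade restriction window. Favero--Sapronov--Stevanovich \cite{FSS} showed that it need not be, and that it is for the problems they call \emph{arrangeable} (Definition~\ref{def:arr}). These include all projective problems of rank one or two. We reprove their positive result in full.

\begin{theorem}[{\cite[Theorems 1.1, 1.5 and 6.2]{FSS}}; see Theorem~\ref{thm:main}]\label{intro:main}
Let $\Gamma$ be a chamber of an arrangeable, primitive geometric GIT problem. The wall normals which are nonnegative on $\Gamma$ are partially ordered by the relation of Definition~\ref{def:order}. Every linear extension $\bl$ of this order is an HKKN stratification of the unstable locus, and $W_{\bl}=W^{\Cox}_\Gamma$.
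\end{theorem}

We deduce the equality from a criterion that makes no reference to arrangeability. Let $\beta_1,\dots,\beta_n$ be the weights of the action. A point $p$ fixed by $\lambda$ satisfies the \emph{crossing condition} if every segment from a $\lambda$-negative weight to a $\lambda$-positive weight meets the cone generated by the $\beta_\rho$ with $p_\rho\neq0$.

\begin{theorem}[= Theorem~\ref{thm:criterion}]
If the crossing condition holds at every point of the fixed loci of an HKKN stratification $\bl$, then $W_{\bl}=W^{\Cox}_\Gamma$.
\end{theorem}

The only earlier proof of Theorem~\ref{intro:main} that we know is the one in \cite{FSS}. It generates the derived category by nef line bundles, and computes their lifts by Demazure vanishing and a stacky form of a theorem of Cranton Heller \cite{CH}. It then expresses the weights of the lifts through polyhedral pairs and replaces each pair by a nerve. The nerve is written as an intersection of simplicial complexes indexed by all linear functionals, and a case analysis produces a common cone point.

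Two observations shorten this. First, the weights can be bounded on the kernel, after inverting one variable. This treats all objects at once, so no generators, vanishing theorems or formulas for their lifts are needed. Second, the crossing condition is a linear relation among the $\beta_\rho$, and hence a vector in the space where the polyhedra live. Sliding along this vector pushes each relevant polyhedron into its subcomplex. This takes the place of the nerves and the case analysis. Both observations are carried out in Proposition~\ref{prop:key}.

Several other ideas below are borrowed, although we supply their proofs. Matching monomials with cells goes back to Bayer--Sturmfels \cite{BS}, and for HHL complexes it appears in \cite{CH,BH,BCHSY}. From \cite[\S\S4--6]{FSS} we take the use of relative chains at a fixed point, the elementary weight estimate in Step~2 of Proposition~\ref{prop:key}, and the remark that one inclusion of windows suffices. Our \S\ref{sec:strat} is a condensed version of \cite[\S3.3]{FSS}. The study of grade restriction windows through an extension of the diagonal is due to Ballard--Diemer--Favero \cite{BDF}. Beyond textbook material we quote only Theorems~\ref{thm:HL} and~\ref{thm:Cox}, the basic facts about the two windows taken separately. Both are also inputs to \cite{FSS}.

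We fix notation in \S\ref{sec:toric}, construct the stratifications in \S\ref{sec:strat}, and define the two windows in \S\ref{sec:windows}. The criterion is proved in \S\ref{sec:criterion} and applied in \S\ref{sec:main}. Two examples follow in \S\ref{sec:examples}.

\section*{AI Declaration}
This paper was written by an AI system.

\section{Toric Background}\label{sec:toric}

In this section we set up toric GIT, mostly in the notation of \cite{FSS}. The ground field $k$ is algebraically closed of characteristic zero, and points are closed points. A closed subgroup $G\subset\Gm^n$ acts on $\A^n$ and gives an exact sequence
\[
0\longrightarrow M\longrightarrow\Z^n\xrightarrow{\ \pi\ }\wh G\longrightarrow0 .
\]
We regard $M_\R$ as the kernel of $\pi_\R\colon\R^n\to\wh G_\R$ and put $r=\dim\wh G_\R$. The \emph{weights} $\beta_\rho=\pi_\R(e_\rho)$, for $\rho\in[n]=\{1,\dots,n\}$, span $\wh G_\R$. For $J\subset[n]$ let $\beta_J=\Cone(\beta_\rho\mid\rho\in J)$. The secondary fan has support $C=\beta_{[n]}$.

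All GIT problems in this paper are \emph{projective} and \emph{primitive geometric}. The first condition says that the weights are nonzero and $C$ is strongly convex. The second says that the $n$ coordinate functions restrict to nonzero primitive vectors of $M^\vee$ on distinct rays.

Fix a chamber $\Gamma$ of the secondary fan and a point $\chi$ in its interior. For $p\in\A^n$ write $\supp p=\{\rho\mid p_\rho\ne0\}$. We use two standard facts, valid for any such $\chi$; see \cite[Chapters 14--15]{CLS}. A cone $\beta_J$ which contains $\chi$ contains $\Gamma$, and so has dimension $r$. The semistable locus is
\[
U=\{p\in\A^n\mid\chi\in\beta_{\supp p}\}.
\]
We write $\CX_\Gamma=[U/G]$.

A one-parameter subgroup (1-PS) of $G$ is identified with a homomorphism $\lambda\colon\wh G\to\Z$ and with its real extension, whose kernel we call $H_\lambda$. Set $I_\lambda^{>0}=\{\rho\mid\lambda(\beta_\rho)>0\}$, and define $I_\lambda^{=0}$, $I_\lambda^{<0}$ and $I_\lambda^{\le0}$ likewise. Put
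\[
Y_\lambda=\{p\in\A^n\mid\supp p\subset I_\lambda^{\le0}\},\qquad
T_\lambda=\sum_{\rho\in I_\lambda^{>0}}\lambda(\beta_\rho).
\]
A point is fixed by $\lambda$ when its support lies in $I_\lambda^{=0}$. Each $p\in Y_\lambda$ has a \emph{limit} $\lim_{z\to\infty}\lambda(z)\cdot p$, with support $\supp p\cap I_\lambda^{=0}$.

Let $\Lambda$ be the finite set of primitive $\lambda$ for which $H_\lambda$ is spanned by weights. These are the normals to the walls of the secondary fan. We call $\lambda\in\Lambda$ \emph{internal} if it takes both signs on $C$, and \emph{external} otherwise.

\section{HKKN Stratifications}\label{sec:strat}

In this section we recall the definitions of \cite[\S3]{FSS}. We then construct the wall stratifications and determine their fixed loci in a single argument.

\subsection{Stratifications and arrangeability}
Given a list $\bl=\lambda_1,\dots,\lambda_t$ of 1-PSs, let $X_s=\A^n\setminus\bigcup_{s'<s}Y_{\lambda_{s'}}$ and let $Z_s$ be the fixed locus of $\lambda_s$ in $X_s$.

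\begin{definition}\label{def:HKKN}
The list $\bl$ is an \emph{HKKN stratification} of $\A^n\setminus U$, with strata $X_s\cap Y_{\lambda_s}$, if
\begin{enumerate}[(a)]
\item $\bigcup_sY_{\lambda_s}=\A^n\setminus U$;
\item every $Z_s$ is nonempty;
\item a point of $Y_{\lambda_s}$ lies in $X_s$ if and only if its limit does.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:arr}
The GIT problem is \emph{arrangeable} if for every internal $\lambda\in\Lambda$,
\begin{enumerate}[label=(A\arabic*)]
\item $C\cap H_\lambda=\beta_{I_\lambda^{=0}}$;
\item the weights in $H_\lambda$ lie on exactly $r-1$ rays.
\end{enumerate}
\end{definition}

Assume for the rest of this section that the problem is arrangeable. Condition (A1) is automatic for external $\lambda$. So for every $\lambda\in\Lambda$ we have
\begin{equation}\label{eq:cross}
\lambda(u')\,u-\lambda(u)\,u'\in\beta_{I_\lambda^{=0}}
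\qquad\text{whenever }u,u'\in C\text{ and }\lambda(u)\le0\le\lambda(u').
\end{equation}
Moreover the cone $C\cap H_\lambda=\beta_{I_\lambda^{=0}}$ has dimension $r-1$, so it misses the interior of $\Gamma$. Hence $\lambda(\chi)\neq0$ for all $\lambda\in\Lambda$, and
\[
\Lambda_\Gamma\coloneqq\Lambda\cap\Gamma^\vee=\{\lambda\in\Lambda\mid\lambda(\chi)>0\}.
\]
If $\lambda,\xi\in\Lambda_\Gamma$ and $I_\lambda^{=0}\subset I_\xi^{=0}$, then $H_\lambda=H_\xi$ and therefore $\lambda=\xi$.

\subsection{Ordering the walls}

\begin{definition}\label{def:order}
For $\lambda,\xi\in\Lambda_\Gamma$, write $\lambda\prec\xi$ if either
\begin{enumerate}[(i)]
\item $I_\lambda^{=0}\subset I_\xi^{\le0}$, or
\item $\lambda$ is external and $\xi$ is internal.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:poset}
The relation $\prec$ is a partial order on $\Lambda_\Gamma$.
\end{lemma}

\begin{proof}
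If $\xi$ is external then $I_\xi^{\le0}=I_\xi^{=0}$, so $\lambda\prec\xi$ forces $\lambda=\xi$. Thus the external elements are minimal and precede all internal ones, and it suffices to show that the reflexive relation (i) is a partial order.

Suppose (i) holds and $\rho\in I_\lambda^{\le0}$. Applying $\xi$ to \eqref{eq:cross} with $u=\beta_\rho$ and $u'=\chi$ gives $\lambda(\chi)\xi(\beta_\rho)\le\lambda(\beta_\rho)\xi(\chi)$. Hence $I_\lambda^{\le0}\subset I_\xi^{\le0}$ and $I_\lambda^{<0}\subset I_\xi^{<0}$. The first inclusion gives transitivity. If (i) holds in both directions, then both inclusions are equalities, so $I_\lambda^{=0}=I_\xi^{=0}$ and $\lambda=\xi$.
\end{proof}

Call $K\subset[n]$ \emph{full for $\lambda$} if $\beta_{K\cap I_\lambda^{=0}}=\beta_{I_\lambda^{=0}}$. The next lemma removes the points whose support is not full. As in \cite[Lemma 3.21]{FSS}, the idea is to rotate $H_\lambda$ until it reaches another weight.

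\begin{lemma}\label{lem:rotate}
Let $\lambda\in\Lambda_\Gamma$ be internal, and suppose $K\subset I_\lambda^{\le0}$ is not full for $\lambda$. Then $K\subset I_\xi^{\le0}$ for some $\xi\in\Lambda_\Gamma$ with $\xi\prec\lambda$ and $\xi\ne\lambda$.
\end{lemma}

\begin{proof}
The $r-1$ rays in (A2) span $H_\lambda$, so they are linearly independent. One of them contains no weight indexed by $K$. Choose a functional $\eta$ which is positive on this ray and zero on the other $r-2$, and put
\[
\xi=\eta+c\lambda,\qquad c=\max_{\rho\in I_\lambda^{<0}}\frac{\eta(\beta_\rho)}{|\lambda(\beta_\rho)|}.
\]
Then $I_\lambda^{<0}\subset I_\xi^{\le0}$ and $K\cap I_\lambda^{=0}\subset I_\xi^{=0}$, so $K\subset I_\xi^{\le0}$. Let $i$ attain the maximum. The hyperplane $H_\xi$ differs from $H_\lambda$, and it is spanned by $\beta_i$ and the $r-2$ rays. After a positive rescaling, $\xi\in\Lambda$.

By \eqref{eq:cross}, the vector $\lambda(\chi)\beta_i-\lambda(\beta_i)\chi$ lies in $\beta_{I_\lambda^{=0}}$, where $\xi\ge0$. As $\xi(\beta_i)=0$, we get $\xi(\chi)\ge0$, so $\xi\in\Lambda_\Gamma$. If $\xi$ is external, then $\xi\prec\lambda$ by (ii). If $\xi$ is internal, then by (A2) every weight in $H_\xi$ lies on the ray of $\beta_i$ or on one of the $r-2$ rays. Since $\lambda\le0$ on all of these, $\xi\prec\lambda$ by (i).
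\end{proof}

\begin{proposition}\label{prop:strat}
Every linear extension $\bl=\lambda_1,\dots,\lambda_t$ of $(\Lambda_\Gamma,\prec)$ is an HKKN stratification of $\A^n\setminus U$. If $\lambda_s$ is internal and $p\in Z_s$, then $\beta_{\supp p}=\beta_{I_{\lambda_s}^{=0}}$.
\end{proposition}

\begin{proof}
If $\lambda(\chi)>0$, then $Y_\lambda$ misses $U$. Conversely, let $p\notin U$ have support $K$, so that $\chi\notin\beta_K$. If $\beta_K$ has dimension $r$, one of its facet hyperplanes separates it from $\chi$. Otherwise $\beta_K$ lies in a hyperplane spanned by weights, and this hyperplane misses $\chi$. In both cases some $\lambda\in\Lambda_\Gamma$ is nonpositive on $\beta_K$. This proves (a).

Now let $\lambda=\lambda_s$, and let $p\in Y_\lambda$ have support full for $\lambda$. If $p\in Y_\xi$ with $\xi\in\Lambda_\Gamma$, then $\xi\le0$ on $\beta_{I_\lambda^{=0}}$, so $\lambda\prec\xi$. Hence $p\in X_s$. Taking $\supp p=I_\lambda^{=0}$ proves (b).

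If $\lambda$ is external, it fixes $Y_\lambda$ pointwise and (c) is trivial. If $\lambda$ is internal, the previous paragraph and Lemma~\ref{lem:rotate} show that $p\in Y_\lambda$ lies in $X_s$ exactly when its support is full for $\lambda$. This condition is the same for $p$ and for its limit, which proves (c) and the last assertion.
\end{proof}

\section{Windows}\label{sec:windows}

In this section we define the two windows and state the two results that we quote. Arrangeability is not assumed here or in \S\ref{sec:criterion}. Grade $S=k[x_1,\dots,x_n]$ by $\deg x_\rho=\pi(e_\rho)\in\wh G$. Let $D(S)$ and $D(\CX_\Gamma)$ be the bounded derived categories of coherent sheaves on $[\A^n/G]$ and $\CX_\Gamma$.

\subsection{Grade restriction windows}
Let $F$ be a bounded complex of graded free $S$-modules, not necessarily of finite rank, and let $p$ be a point fixed by $\lambda$. Give the generator of $S(-\alpha)$ the weight $\lambda(\alpha)$. Every variable of nonzero weight vanishes at $p$. Setting $x=p$ therefore gives a complex of vector spaces which splits by weight,
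\[
F_p=\bigoplus_{w\in\Z}F_{p,w}.
\]
This is the derived fiber of $F$ at $p$, so the homology of $F_{p,w}$ depends only on the quasi-isomorphism class of $F$.

\begin{definition}
The \emph{grade restriction window} of an HKKN stratification $\bl$ is the full subcategory $W_{\bl}\subset D(S)$ of those $F$ such that, for all $s$ and all $p\in Z_s$, the $\lambda_s$-weight summand $F_{p,w}$ is exact whenever $w\notin[0,T_{\lambda_s})$.
\end{definition}

By Nakayama's lemma, a bounded complex of vector bundles is exact if and only if all its fibers are. So this agrees with the definition in \cite{FSS}, which asks for exactness of the weight summands of $F|_{Z_s}$.

\begin{theorem}[{\cite[Lemma 2.9 and Theorem 2.10]{HL}}]\label{thm:HL}
For any HKKN stratification $\bl$ of $\A^n\setminus U$, restriction $W_{\bl}\to D(\CX_\Gamma)$ is an equivalence.
\end{theorem}

The theorem in \cite{HL} allows any interval of $T_{\lambda_s}$ consecutive integers, so it is unaffected by our choice of signs.

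\subsection{Cox windows}
The hyperplanes $m_\rho=c$, for $\rho\in[n]$ and $c\in\Z$, cut $M_\R\subset\R^n$ into relatively open polytopes. We call these \emph{cells}. They form a locally finite polyhedral complex on which $M$ acts by translation. The coordinatewise floor and ceiling are constant on a cell $\delta$, with values $\floor\delta,\ceil\delta\in\Z^n$. Orient the cells $M$-invariantly, and let $\varepsilon(\delta,\tau)=\pm1$ be the incidence number of a facet $\tau$ of $\delta$.

Let $R=k[y_1,\dots,y_n]$ be a second copy of $S$, which we use for the coordinates on $U$. The \emph{HHL complex} $\HHL$ is the complex of free $R\otimes_kS$-modules with one generator $g_\delta$ for each $M$-orbit of cells, so that $g_{\delta+m}=g_\delta$ for $m\in M$. This generator has homological degree $\dim\delta$ and bidegree $(-\pi\floor\delta,\pi\ceil\delta)$, and
\begin{equation}\label{eq:HHL}
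\partial g_\delta=\sum_{\tau\text{ a facet of }\delta}\varepsilon(\delta,\tau)\,
y^{\floor\tau-\floor\delta}\,x^{\ceil\delta-\ceil\tau}\,g_\tau .
\end{equation}

\begin{definition}
Regard $\HHL$ as a complex on $\CX_\Gamma\times[\A^n/G]$, and let $\Phi$ be the Fourier--Mukai transform from $\CX_\Gamma$ to $[\A^n/G]$ with this kernel. The \emph{Cox window} $W^{\Cox}_\Gamma$ is the essential image of $D(\CX_\Gamma)$ under $\Phi$.
\end{definition}

The following expresses the fact that $\HHL$ resolves the diagonal of $\CX_\Gamma$ \cite{HHL}.

\begin{theorem}[{\cite[Theorem 7.6]{Cox}}]\label{thm:Cox}
The functor $\Phi$ sends $D(\CX_\Gamma)$ to $D(S)$, and $\Phi(E)|_{\CX_\Gamma}\cong E$ for all $E\in D(\CX_\Gamma)$.
\end{theorem}

We compute $\Phi$ with \v Cech complexes. Any object of $D(\CX_\Gamma)$ is the restriction of a bounded complex $E$ of finitely generated graded free $R$-modules. The set $U$ is covered by the invariant affine open sets
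\[
U_J=\{y_\rho\neq0\text{ for all }\rho\in J\},\qquad\text{where }\chi\in\beta_J .
\]
Write $\check C$ for the total \v Cech complex of this cover. Taking $G$-invariants means taking degree zero for the grading of $R$, so
\begin{equation}\label{eq:Cech}
\Phi(E)\cong\check C(E\otimes_R\HHL)_0 .
\end{equation}
The right side is a bounded complex of free $S$-modules, since each term is a sum of modules $V\otimes_kS(-\pi\ceil\delta)$ with $V$ a vector space.

\section{A criterion for window equality}\label{sec:criterion}

In this section we bound the weights of the kernel $\HHL$, and with them the weights of every object of the Cox window.

\begin{definition}
A point $p$ fixed by $\lambda$ satisfies the \emph{crossing condition} for $\lambda$ if
\[
\lambda(\beta_j)\,\beta_i-\lambda(\beta_i)\,\beta_j\in\beta_{\supp p}
\qquad\text{for all }i\in I_\lambda^{<0}\text{ and }j\in I_\lambda^{>0}.
\]
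\end{definition}

Setting $x=p$ in $\HHL$ gives a complex of graded free $R$-modules $\HHL_p=\bigoplus_w\HHL_{p,w}$. The summand $\HHL_{p,w}$ is generated by the $g_\delta$ with $\lambda(\pi\ceil\delta)=w$.

\begin{proposition}\label{prop:key}
Let $p$ be a point fixed by $\lambda$ which satisfies the crossing condition. Then $\HHL_{p,w}[y_j^{-1}]$ is exact for every $j\in I_\lambda^{>0}$ and every $w\notin[0,T_\lambda)$.
\end{proposition}

\begin{proof}
Put $L=\supp p\subset I_\lambda^{=0}$. It suffices to prove exactness in degree $\pi(a)$ for each $a\in\Z^n$.

\smallskip
\emph{Step 1: passing to polyhedra.}
A Laurent monomial $y^ug_\delta$ has degree $\pi(a)$ if and only if $u-\floor\delta-a\in M$. In that case exactly one $M$-translate of $\delta$ satisfies $u=a+\floor\delta$. So the degree $\pi(a)$ part of $\HHL_p[y_j^{-1}]$ has the basis
\[
f_\delta=\Bigl(\prod_{\rho\in L}p_\rho^{-\ceil\delta_\rho}\Bigr)\,y^{a+\floor\delta}g_\delta ,
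\]
indexed by the cells $\delta\subset M_\R$ on which $m_\rho\ge-a_\rho$ for all $\rho\neq j$. By \eqref{eq:HHL} we have $\partial f_\delta=\sum\varepsilon(\delta,\tau)f_\tau$, summed over the facets $\tau$ with $\ceil\tau_\rho=\ceil\delta_\rho$ for all $\rho\notin L$. The remaining terms vanish at $x=p$.

The complex therefore splits according to the integers $b_\rho=\ceil\delta_\rho$, $\rho\notin L$. The summand indexed by $b$ has weight $w=\sum_{\rho\notin L}b_\rho\lambda(\beta_\rho)$. It is the relative cellular chain complex of the pair of polyhedral complexes
\begin{align*}
P&=\{m\in M_\R\mid m_\rho\ge-a_\rho\text{ for }\rho\ne j,\quad b_\rho-1\le m_\rho\le b_\rho\text{ for }\rho\notin L\},\\
A&=\{m\in P\mid m_\rho=b_\rho-1\text{ for some }\rho\notin L\}.
\end{align*}
We must show that $H_*(P,A;k)=0$ when $w\notin[0,T_\lambda)$. We may assume $P\neq A$.

\smallskip
\emph{Step 2: choosing a direction.}
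Pick $z\in P\setminus A$. Since $\pi_\R(z)=0$ and $L\subset I_\lambda^{=0}$,
\[
w=\sum_{\rho\notin L}(b_\rho-z_\rho)\,\lambda(\beta_\rho),\qquad 0\le b_\rho-z_\rho<1 .
\]
As $I_\lambda^{>0}$ is nonempty, this gives $w<T_\lambda$. Hence $w<0$, and some $i\in I_\lambda^{<0}$ has $b_i>z_i\ge-a_i$. Because $a_i$ and $b_i$ are integers,
\begin{equation}\label{eq:room}
b_i-1\ge-a_i .
\end{equation}
By the crossing condition, $\lambda(\beta_j)\beta_i-\lambda(\beta_i)\beta_j=\sum_{\rho\in L}c_\rho\beta_\rho$ with all $c_\rho\ge0$. Thus
\[
v=-\lambda(\beta_j)\,e_i+\lambda(\beta_i)\,e_j+\sum_{\rho\in L}c_\rho e_\rho
\]
lies in $M_\R$. Its coordinates $v_i$ and $v_j$ are negative, those in $L$ are nonnegative, and all others are zero.

\smallskip
\emph{Step 3: sliding.}
Move each $m\in P$ in the direction $v$ until $m_i=b_i-1$ or $m_j=b_j-1$. Explicitly, for $0\le\theta\le1$ let
\[
h_\theta(m)=m+\theta\,\ell(m)\,v,\qquad
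\ell(m)=\min\Bigl\{\frac{m_i-b_i+1}{|v_i|},\ \frac{m_j-b_j+1}{|v_j|}\Bigr\}\ge0 .
\]
This homotopy stays in $P$. Indeed, the coordinates in $L$ do not decrease, and $P$ imposes only lower bounds on them. The coordinates $i$ and $j$ do not increase, and they remain at least $b_i-1$ and $b_j-1$. The inequality $m_i\ge-a_i$ then holds by \eqref{eq:room}, and $P$ imposes no such inequality on $m_j$. The other coordinates do not move.

The homotopy also preserves $A$. If $m_\rho=b_\rho-1$ with $\rho\notin L$, then either $\rho\in\{i,j\}$ and $\ell(m)=0$, or $v_\rho=0$. Finally, $h_0$ is the identity and $h_1(P)\subset A$. So the identity of $H_*(P,A;k)$ factors through $H_*(A,A;k)=0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\bl$ be an HKKN stratification of $\A^n\setminus U$. Suppose that, for each $s$, every point of $Z_s$ satisfies the crossing condition for $\lambda_s$. Then $W_{\bl}=W^{\Cox}_\Gamma$.
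\end{theorem}

\begin{proof}
Fix $\lambda=\lambda_s$, a point $p\in Z_s$, and $w\notin[0,T_\lambda)$. Since $U$ misses $Y_\lambda$, every $J$ with $\chi\in\beta_J$ meets $I_\lambda^{>0}$. By Proposition~\ref{prop:key}, $\HHL_{p,w}$ is exact on every $U_J$. The same then holds for $E\otimes_R\HHL_{p,w}$, for any bounded complex $E$ of free $R$-modules. Setting $x=p$ in the free complex \eqref{eq:Cech} shows that
\[
\Phi(E)_{p,w}\cong\check C(E\otimes_R\HHL_{p,w})_0
\]
is exact. Hence $W^{\Cox}_\Gamma\subset W_{\bl}$.

Conversely, let $F\in W_{\bl}$. The objects $F$ and $\Phi(F|_{\CX_\Gamma})$ both lie in $W_{\bl}$, and their restrictions to $\CX_\Gamma$ are isomorphic by Theorem~\ref{thm:Cox}. They are therefore isomorphic by Theorem~\ref{thm:HL}, so $F\in W^{\Cox}_\Gamma$.
\end{proof}

\section{Window equality for arrangeable GIT problems}\label{sec:main}

We can now prove Theorem~\ref{intro:main}.

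\begin{theorem}\label{thm:main}
Let $\Gamma$ be a chamber of an arrangeable, primitive geometric GIT problem. Then $(\Lambda\cap\Gamma^\vee,\prec)$ is a poset, every linear extension $\bl$ of it is an HKKN stratification of the unstable locus, and $W_{\bl}=W^{\Cox}_\Gamma$.
\end{theorem}

\begin{proof}
The first two claims are Lemma~\ref{lem:poset} and Proposition~\ref{prop:strat}. Let $p\in Z_s$. If $\lambda_s$ is external, then $I_{\lambda_s}^{<0}$ is empty and the crossing condition is vacuous. If $\lambda_s$ is internal, then $\beta_{\supp p}=\beta_{I_{\lambda_s}^{=0}}$ by Proposition~\ref{prop:strat}, and the crossing condition is \eqref{eq:cross} with $u=\beta_i$ and $u'=\beta_j$. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we compute one case of Proposition~\ref{prop:key} by hand, and then apply the criterion outside the arrangeable setting.

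\begin{example}\label{ex:H2}
The Hirzebruch surface $\CH_2$ has weights $\beta_1=\beta_3=(1,0)$, $\beta_2=(-2,1)$ and $\beta_4=(0,1)$, and its chamber is the first quadrant. The only internal element of $\Lambda_\Gamma$ is $\lambda=(1,0)$, with $T_\lambda=2$. At $p=(0,0,0,1)$ the crossing condition is the relation $\beta_2+2\beta_1=\beta_4$. For $j=1$ it gives the direction $v=(-2,-1,0,1)$.

Here $M_\R$ is cut out by $m_1+m_3=2m_2$ and $m_4=-m_2$. Each cell has a unique translate with $\ceil{m_1}=0$ and $\ceil{m_2}=1$, and its weight is then $\ceil{m_3}-2\in\{-1,0,1\}$. The cells of the unwanted weight $-1$ make up the half-open triangle
\[
m_1\le0,\qquad m_3\le1,\qquad m_1+m_3>0 ,
\]
which consists of one vertex, two edges and one face. By \eqref{eq:HHL}, $\HHL_{p,-1}$ is a twist of the Koszul complex on $y_1,y_3$. It becomes exact once either variable is inverted, and $I_\lambda^{>0}=\{1,3\}$.
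\end{example}

\begin{example}
Take two arrangeable problems, with semistable loci $U'$ and $U''$ and with stratifications $\bl'$ and $\bl''$ as in Theorem~\ref{thm:main}. For the product problem, list all the $(\lambda'_s,0)$ and then all the $(0,\lambda''_s)$. This is an HKKN stratification of the complement of $U'\times U''$. Its fixed loci are $Z'_s\times\A^{n''}$ and $U'\times Z''_s$, and the crossing condition is inherited from the factors. So Theorem~\ref{thm:criterion} applies.

The product need not be arrangeable. For $\CH_2\times\CH_2$, with $\lambda$ as in Example~\ref{ex:H2}, the weights in the three-dimensional kernel of $(\lambda,0)$ lie on four rays, so (A2) fails.
\end{example}

\end{document}
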